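\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\St}{\mbox{\sc states}}
\newcommand{\Act}{\mbox{\sc act}}
\newcommand{\Pred}{\mbox{\sc pred}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bn}{\operatorname{bn}}
\newcommand{\fr}{\mathrel{\#}}
\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\wtr}[1]{\stackrel{\hat{#1}}{\Rightarrow}}
\newcommand{\may}[1]{\langle #1\rangle}
\newcommand{\wmay}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\den}[1]{\llbracket #1\rrbracket}
\newcommand{\topic}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}

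\title{A Janin--Walukiewicz Theorem for Nominal Transition Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the expressive power of the modal mu-calculus with names, measured against monadic second-order logic. Call a nominal transition system $k$-bounded if each of its states has at most $k$ free names. We prove that a property which is definable in nominal monadic second-order logic and invariant under bisimilarity on $2k$-bounded systems is definable in the nominal mu-calculus on $k$-bounded systems. This holds both for arbitrary and for orbit-finite systems, first-order properties need no fixpoints, and there is a counterpart for weak bisimilarity. The factor two is exact: for every $k\geq1$ the theorem fails with $2k-1$ in place of $2k$. The main technical idea is to let the two players of the evaluation game supply competing guesses of the free names of each state.
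\end{abstract}
\maketitle

\section{Introduction}

A modal logic for processes should respect bisimilarity, and it should not leave out any reasonable property that does. For systems without names the second requirement is well understood. Van Benthem~\cite{vB} proved that modal logic is the bisimulation-invariant fragment of first-order logic. Janin and Walukiewicz~\cite{JW} proved that the mu-calculus is the bisimulation-invariant fragment of monadic second-order logic (MSO). In this paper we answer the corresponding questions for systems that create and communicate names.

\topic{Nominal transition systems}
Parrow, Borgstr\"om, Eriksson, Gutkovas and Weber~\cite{PBEGW} introduced a general model of such systems, in which states, actions and state predicates come from nominal sets and actions may bind names. Their Hennessy--Milner logic admits infinite conjunctions with finite support. In any given system it defines every finitely supported set of states that is closed under bisimilarity. The defining formula is infinite and is assembled from the states of that particular system. As the authors note, this is a different kind of completeness from van Benthem's, where one finite formula serves for all systems.

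\topic{Finitary logics}
For verification one needs finite formulas. The natural candidate has quantifiers over names and fixpoints with names as parameters. Versions of it were studied by Dam~\cite{Dam} and by Klin and {\L}e{\l}yk~\cite{KL}, and we call it the \emph{nominal mu-calculus}. Klin and {\L}e{\l}yk found a simple decidable property that it cannot express, and stronger logics have since been proposed~\cite{EK,BT}. To our knowledge there has been no theorem saying what this calculus captures, or whether its list of operators is complete in any sense.

\topic{Hidden names}
A system whose states have boundedly many free names can be drawn as a graph over a finite alphabet, with the names kept in registers. It is tempting to apply the Janin--Walukiewicz theorem to that graph and translate the result back. But the resulting formula refers to the registers, and a modal formula cannot see which names a state holds. Even asking whether a name influences the behaviour of a state amounts to a bisimilarity test. This obstacle is real: we shall see that the literal analogue of the Janin--Walukiewicz theorem is false, already for systems with one free name per state.

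\topic{Contributions}
Call a system \emph{$k$-bounded} if no state has more than $k$ free names. Our main result, Theorem~\ref{thm:main}, is the following.
\begin{quote}
\emph{A property that is definable in nominal MSO and invariant under bisimilarity on $2k$-bounded systems is definable in the nominal mu-calculus on $k$-bounded systems.}
\end{quote}
It also holds when hypothesis and conclusion are both restricted to orbit-finite systems, the nominal counterpart of finite ones. First-order properties are definable without fixpoints, which gives a van Benthem--Rosen theorem. Letting $k$ vary, we get an exact characterisation of the nominal mu-calculus on systems with bounded supports (Corollary~\ref{cor:char}).

The proof never finds out which names a state holds. Each player in the evaluation game proposes $k$ names, and the formula works with all $2k$ of them. The player who is right about the property can afford to tell the truth, and then the registers contain the free names whatever the opponent does.

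The doubling is not an artefact of this proof. For every $k\geq1$, invariance on $(2k-1)$-bounded systems is not enough (Theorem~\ref{thm:sharp}). The bound on supports cannot be removed either, even for first-order properties (Theorem~\ref{thm:unbounded}). Finally, we show that the weak logic of~\cite{PBEGW}, in its finitary form with fixpoints, is complete for weak bisimilarity in the same sense (Theorem~\ref{thm:weak}).

\topic{Exposition}
Section~\ref{sec:background} collects the results that we use. Section~\ref{sec:logics} defines the systems and the two logics. The main theorem is proved in Section~\ref{sec:main} and its limits are established in Section~\ref{sec:limits}. Section~\ref{sec:weak} treats unobservable actions. Sections~\ref{sec:applications} and~\ref{sec:related} contain applications and related work, and Section~\ref{sec:conclusion} concludes.

\section{Background}\label{sec:background}

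\topic{Nominal sets}
We follow Pitts~\cite{Pitts}. Let $\N$ be a countably infinite set of names, and let $\pi$ range over the permutations of $\N$ that move finitely many names. A \emph{nominal set} carries a permutation action under which each element $x$ has a finite support. The least one is $\supp(x)$, and a permutation that fixes $\supp(x)$ pointwise fixes $x$. We write $a\fr x$ for $a\notin\supp(x)$, and likewise for sets of names. Subsets, relations and functions are \emph{equivariant} if all permutations preserve them. When convenient we treat a tuple $\bar r$ of names as the set of its entries.

A nominal set is \emph{orbit-finite} if it has finitely many orbits. The sets $\N^m$ are orbit-finite, and orbit-finiteness is preserved by finite products, finite disjoint unions and equivariant subsets. In an orbit-finite set the supports have bounded size, and only finitely many subsets are supported by any given finite set of names. Such sets have finite presentations on which these operations are computable~\cite{BKL,KL}.

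\topic{Ordinary logics}
By a \emph{graph} we mean a directed graph, of any cardinality, whose vertices are labelled from a finite alphabet. Formulas of first-order logic, MSO, modal logic or the mu-calculus over graphs are called \emph{ordinary}. Ordinary mu-formulas are bisimulation invariant and translate into MSO.

The \emph{$\omega$-expansion} of a graph from a vertex $v_0$ is the tree of all sequences $v_0n_1v_1\cdots n_jv_j$ where $v_0\to\cdots\to v_j$ is a path and $n_i\in\mathbb{N}$. Such a node \emph{lies over} $v_j$ and has the label of $v_j$. We use the following published results.

\begin{thm}\label{thm:classical}\leavevmode
\begin{enumerate}
\item From an ordinary MSO formula $\psi(x)$ one can compute an ordinary mu-formula $\psi^*$ that holds at a vertex of a graph iff $\psi$ holds at the root of the $\omega$-expansion from that vertex~\cite{JW}.
\item An ordinary MSO formula that is bisimulation invariant over all graphs~\cite{JW}, or over finite graphs~\cite{CDK}, is equivalent over that class to a mu-formula. If it is first-order, it is equivalent over that class to a modal formula~\cite{vB,Rosen}.
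\item Every satisfiable ordinary mu-formula has a finite model~\cite{Kozen}.
\end{enumerate}
\end{thm}

\section{Nominal transition systems and their logics}\label{sec:logics}

\subsection{Basic definitions}

Fix orbit-finite nominal sets $\Act$ of actions $\alpha$ and $\Pred$ of state predicates $\varphi$. Fix also an equivariant function giving the \emph{binding names} $\bn(\alpha)\subseteq\supp(\alpha)$ of each action.

\begin{defi}\label{def:nts}
A \emph{system} $\T$ consists of a nominal set $\St$, an equivariant relation $P\vdash\varphi$, and an equivariant set of transitions $P\tr{\alpha}P'$, each satisfying $\bn(\alpha)\fr P$. It is \emph{$k$-bounded} if $|\supp(P)|\leq k$ for all states $P$, and \emph{orbit-finite} if $\St$ is.
\end{defi}

These are the nominal transition systems of~\cite{PBEGW}. There a transition leads to an alpha-equivalence class of pairs $(\alpha,P')$, and we have kept the representatives whose binding names are fresh for $P$. Two such representatives differ by a permutation that fixes $P$, so the two presentations determine each other.

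\begin{defi}
A \emph{bisimulation} is a symmetric relation $Z$ on states such that whenever $Z(P,Q)$:
\begin{enumerate}
\item if $P\vdash\varphi$ then $Q\vdash\varphi$;
\item if $P\tr{\alpha}P'$ and $\bn(\alpha)\fr Q$, then $Q\tr{\alpha}Q'$ for some $Q'$ with $Z(P',Q')$.
\end{enumerate}
The largest bisimulation is written $\sim$. States of different systems are compared in their disjoint union.
\end{defi}

Throughout the paper $\C$ is either the class of all systems or the class of orbit-finite systems, and $\C_k$ consists of the $k$-bounded members of $\C$.

\begin{defi}
Let $S$ be an orbit-finite set of parameters. A \emph{property} $\Pi$ assigns to each system $\T$ an equivariant set $\Pi_\T\subseteq\St\times S$. It is \emph{invariant} over a class of systems if for all $\T,\T'$ in the class and all bisimilar states $P$ of $\T$ and $P'$ of $\T'$, we have $(P,s)\in\Pi_\T$ iff $(P',s)\in\Pi_{\T'}$.
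\end{defi}

For example, ``the name $a$ can eventually be sent'' has $S=\N$. When $S$ is a singleton we omit the parameter.

\subsection{The nominal mu-calculus}

Each fixpoint variable $X$ comes with an orbit-finite set $S_X$ of indices.

\begin{defi}\label{def:formulas}
The \emph{formulas} of the nominal mu-calculus are given by
\[A\ ::=\ \bigwedge_{i\in I}A_i \ \mid\ \neg A\ \mid\ \varphi\ \mid\ \may{\alpha}A\ \mid\ X(s)\ \mid\ (\mu X.\mathbf{A})(s).\]
The conjuncts form a finitely supported subset of an orbit-finite set of formulas. The index $s$ belongs to $S_X$, and $\mathbf A=(A_t)_{t\in S_X}$ is an equivariant family of formulas in which $X$ occurs only under an even number of negations. In $\may{\alpha}A$ the names $\bn(\alpha)$ are bound, and formulas are identified up to alpha-conversion.
\end{defi}

Disjunction, $\top$, $\bot$, $[\alpha]$ and $\nu$ are defined as usual. Permutations act on indices and leave variables unchanged. By induction, the subformulas of a formula and all their permuted copies form an orbit-finite set. Formulas are therefore finite objects, in which a conjunction over an orbit plays the role of a name quantifier. Without fixpoints we have the logic of~\cite{PBEGW}, restricted to orbit-finite conjunctions.

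A \emph{valuation} $\varepsilon$ maps each $X$ to an equivariant subset of $\St\times S_X$. Conjunction and negation have their usual meaning, and
\begin{itemize}
\item $P\models_\varepsilon\varphi$ if $P\vdash\varphi$;
\item $P\models_\varepsilon X(s)$ if $(P,s)\in\varepsilon(X)$;
\item $P\models_\varepsilon\may{\alpha}A$, for a representative with $\bn(\alpha)\fr P$, if $P\tr{\alpha}P'$ and $P'\models_\varepsilon A$ for some $P'$;
\item $P\models_\varepsilon(\mu X.\mathbf A)(s)$ if $(P,s)$ is in the least fixpoint of the operator
\[Y\mapsto\{(Q,t)\mid Q\models_{\varepsilon[X\mapsto Y]}A_t\}\]
on the equivariant subsets of $\St\times S_X$.
\end{itemize}
Satisfaction is equivariant, so the choice of representative does not matter. An equivariant family $(A_s)_{s\in S}$ of closed formulas \emph{defines} the property $\{(P,s)\mid P\models A_s\}$.

\subsection{Nominal monadic second-order logic}

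\begin{defi}
\emph{Nominal MSO} has state variables $x,y$, data variables $s$, each ranging over a specified orbit-finite set, and set variables $X$ ranging over the equivariant subsets of $\St\times S_X$. Its atomic formulas are
\[x=y,\quad R(s_1,\dots,s_n),\quad x\vdash s,\quad x\tr{s}y,\quad a\fr x,\quad (a\,b)\cdot x=y,\quad X(x,s).\]
Here $R$ is any equivariant relation on data, and $a,b$ are data variables ranging over $\N$. The logic is closed under Boolean connectives and quantification over all three kinds of variable. A formula without set variables is \emph{first-order}.
\end{defi}

A formula $\chi(x,s)$ defines a property in the obvious way. Note that this logic can inspect supports, swap names, and compare the names held by unrelated states. The quantifier $\exists X$ asks for an extension of the system by new state predicates $X(s)$, and these are equivariant as Definition~\ref{def:nts} requires. One cannot admit all finitely supported relations instead. They include all finite relations, and with names as time stamps these can describe a path labelled $\alpha^n\beta^n$. That property is invariant but not regular, even in systems without names.

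\begin{prop}\label{prop:easy}
A property defined in the nominal mu-calculus is invariant over all systems and definable in nominal MSO. If no fixpoints are used, it is first-order definable.
\end{prop}
\begin{proof}
For invariance, show by induction that every formula denotes a set closed under $\sim$, provided the valuation does. For $\may{\alpha}A$, choose the binding names fresh for both states. For fixpoints, use transfinite induction over the approximants.

For definability, we construct for each orbit of formulas a formula $\chi(x,A)$ expressing $x\models A$, with a data variable $A$ ranging over the orbit. We use induction on depth. The relations ``$B$ is a conjunct of $A$'' and ``$A=\may{\alpha}B$'' are equivariant relations on orbit-finite sets. So the clauses of the semantics other than the last can be written down in first-order logic. The formula $(\mu X.\mathbf A)(s)$ becomes
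\[\forall X\,\big(\forall y\,\forall t\,(\chi(y,A_t)\to X(y,t))\to X(x,s)\big).\qedhere\]
\end{proof}

\section{Expressive completeness}\label{sec:main}

We now prove the converse of Proposition~\ref{prop:easy}. Fix the parameter set $S$.

\subsection{Register graphs}

For a number $m$ of registers, define the orbit-finite set of \emph{entries}
\[E\ =\ S\ \uplus\ \{(\bar r,\alpha)\in\N^m\times\Act\mid \bn(\alpha)\fr\bar r\}.\]
An entry records how a state was reached: either initially, with parameter $s$, or by the action $\alpha$ from a state with register contents $\bar r$.

\begin{defi}
A \emph{register graph} of width $m$ is a graph $G$ in which each vertex $v$ is labelled by an orbit $O_v$ of $E\times\N^m$ and an equivariant set $H_v\subseteq\N^m\times\Pred$. It denotes the system $\den{G}$ whose states are the pairs $(v,\bar r)$ with $\bar r\in\N^m$, where permutations act on $\bar r$, and
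\begin{align*}
(v,\bar r)\vdash\varphi &\quad\text{iff}\quad (\bar r,\varphi)\in H_v,\\
(v,\bar r)\tr{\alpha}(w,\bar r') &\quad\text{iff}\quad v\to w\ \text{ and }\ ((\bar r,\alpha),\bar r')\in O_w.
\end{align*}
\end{defi}

There are only finitely many possible labels. The system $\den G$ is $m$-bounded, and it is orbit-finite iff $G$ is finite.

\begin{defi}
A vertex $v$ of $G$ \emph{has} the property $\Pi$ if $O_v\subseteq S\times\N^m$ and $((v,\bar r),s)\in\Pi_{\den G}$ for some, equivalently all, $(s,\bar r)\in O_v$. The property is \emph{$m$-regular} over $\C$ if a single ordinary MSO formula defines the vertices that have $\Pi$, in all register graphs $G$ of width $m$ with $\den G\in\C$.
\end{defi}

\begin{lem}\label{lem:forward}
A property that is definable in nominal MSO over $\C_m$ is $m$-regular over $\C$. A first-order definition yields an ordinary first-order formula.
\end{lem}
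\begin{proof}
An equivariant set $X\subseteq\St\times S_X$ in $\den G$ amounts to a finite family of vertex sets, one for each orbit $o$ of $\N^m\times S_X$:
\[X_o=\{v\mid ((v,\bar r),t)\in X\text{ for }(\bar r,t)\in o\}.\]
Every family of vertex sets arises in this way.

Consider a formula $\chi$ and an assignment of states $(v_1,\bar r_1),\dots,(v_i,\bar r_i)$ and data $s_1,\dots,s_j$ to its free first-order variables. Let $o$ be the orbit of the tuple $(\bar r_1,\dots,\bar r_i,s_1,\dots,s_j)$. By induction we construct an ordinary formula $\chi^o$, depending only on $\chi$ and $o$, that holds of $v_1,\dots,v_i$ and the sets $X_{o'}$ in $G$ iff $\chi$ holds in $\den G$.

Given $o$, the truth of an atomic formula depends only on labels, edges and equalities among the $v_l$, and on their membership in the sets $X_{o'}$. Boolean connectives are immediate, and a set quantifier becomes a block of set quantifiers. An existential data quantifier becomes the disjunction over the finitely many orbits of extended tuples that project onto $o$. This is correct because every tuple in $o$ extends to a member of each such orbit. An existential state quantifier is treated in the same way, with an added quantifier over vertices.

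Finally, if $\chi(x,s)$ defines the property, take the disjunction of the formulas ``$O_v=o$ and $\chi^o(v)$'' over the orbits $o$ of $S\times\N^m$.
\end{proof}

\subsection{Competing allocations}

From now on in this section, fix $k$ and let $m=2k$. We turn a system into a graph in which the registers are refilled in two stages before every step. The construction makes no reference to supports beyond the usual freshness of binding names.

\begin{defi}
A \emph{control} of kind $0$, $1$ or $2$ is an element of $E$, of $E\times\N^k$ or of $E\times\N^k\times\N^k$, respectively. The graph $\D(\T)$ has as vertices the pairs of a state of $\T$ and a control. Its edges are
\begin{align*}
(P,e)&\to(P,e,\bar a) &&\text{for all }\bar a\in\N^k,\\
(P,e,\bar a)&\to(P,e,\bar a,\bar b)&&\text{for all }\bar b\in\N^k,\\
(P,e,\bar a,\bar b)&\to(P',(\bar a\bar b,\alpha))&&\text{if }P\tr{\alpha}P'\text{ and }\bn(\alpha)\fr\bar a\bar b.
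\end{align*}
Every vertex is labelled by its kind. A vertex $(P,e,\bar a,\bar b)$ is also labelled by the orbit $O$ of $(e,\bar a\bar b)$ and by the union $H$ of the orbits of all $(\bar a\bar b,\varphi)$ with $P\vdash\varphi$.
\end{defi}

\begin{lem}\label{lem:backward}
For every closed ordinary mu-formula $\psi$ there is an equivariant family of closed formulas $\psi_c$, indexed by the controls, such that for every system $\T$
\[\psi\text{ holds at }(P,c)\text{ in }\D(\T)\quad\text{iff}\quad P\models\psi_c.\]
If $\psi$ has no fixpoints then neither has $\psi_c$.
\end{lem}
\begin{proof}
The translation commutes with Boolean connectives. Tests of the kind and of $O$ depend only on $c$, and become $\top$ or $\bot$. At $c=(e,\bar a,\bar b)$, the test that $H$ contains the orbit $o$ becomes $\bigvee\{\varphi\mid(\bar a\bar b,\varphi)\in o\}$. Further,
\begin{gather*}
(\Diamond\psi)_{e}=\bigvee_{\bar a}\psi_{(e,\bar a)},\qquad
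(\Diamond\psi)_{(e,\bar a)}=\bigvee_{\bar b}\psi_{(e,\bar a,\bar b)},\\
(\Diamond\psi)_{(e,\bar a,\bar b)}=\bigvee_{\bn(\alpha)\fr\bar a\bar b}\may{\alpha}\psi_{(\bar a\bar b,\alpha)},\\
X_c=X(c),\qquad(\mu X.\psi)_c=(\mu X.(\psi_{c'})_{c'})(c),
\end{gather*}
where $S_X$ is the set of controls. These are equivariant families of formulas.

Correctness follows by induction, for equivariant valuations. In the third clause for $\Diamond$, alpha-converting $\bn(\alpha)$ to names fresh for $P$ and $\bar a\bar b$ gives a formula of the same form, so the disjunction describes exactly the edges of $\D(\T)$. Permutations act as automorphisms of $\D(\T)$. Hence the approximants of a fixpoint are equivariant, and the least fixpoint among all sets of vertices is also the least among the equivariant ones.
\end{proof}

Let $t$ be the $\omega$-expansion of $\D(\T)$ from a vertex $(P,s)$ with $s\in S$. Its levels have kinds $0,1,2,0,1,2,\dots$ in turn. We write $P_u$ for the state in the vertex over which the node $u$ lies.

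\begin{defi}
A \emph{first allocation} is a set $U$ of nodes of kind $1$ that contains exactly one child of every node of kind $0$. It is \emph{honest} if $\supp(P_u)\subseteq\bar a$ for each $u\in U$ lying over $(P_u,e,\bar a)$.

A \emph{second allocation} is a set $W$ of nodes of kind $2$ that contains exactly one child of every node of kind $1$. It is \emph{honest} if $\supp(P_u)\subseteq\bar b$ for each $u\in W$ lying over $(P_u,e,\bar a,\bar b)$.

The register graph $G(U,W)$ has as vertices the nodes $v\in W$ all of whose ancestors of kinds $1$ and $2$ are in $U\cup W$. There is an edge from $v$ to each vertex three levels below it in $t$, and the labels $O_v,H_v$ are those of $t$. The \emph{root} $v_0$ is the unique vertex at depth $2$.
\end{defi}

If $\T$ is $k$-bounded, honest allocations of both sorts exist. For a vertex $v$ lying over $(P_v,e,\bar a,\bar b)$, let $\bar r_v=\bar a\bar b$ and let $\lambda(v)$ be the orbit of $(P_v,\bar r_v)$. Note that $P_{v_0}=P$ and $(s,\bar r_{v_0})\in O_{v_0}$.

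The next lemma says that one honest player is enough.

\begin{lem}\label{lem:honest}
If $U$ or $W$ is honest, then the symmetric closure of
\[Z_\lambda=\{((v,\bar r),Q)\mid(Q,\bar r)\in\lambda(v)\}\]
is a bisimulation between $\den{G(U,W)}$ and $\T$.
\end{lem}
\begin{proof}
The relation is equivariant, so it suffices to check the pair $((v,\bar r),P_v)$ with $\bar r=\bar r_v$. By honesty $\supp(P_v)\subseteq\bar r$. Thus every permutation that fixes $\bar r$ fixes $P_v$.

If $P_v\vdash\varphi$ then $(\bar r,\varphi)\in H_v$. Conversely, if $(\bar r,\varphi)\in H_v$ then $\varphi=\pi\cdot\varphi'$ for some $\pi$ fixing $\bar r$ and some $\varphi'$ with $P_v\vdash\varphi'$. Hence $P_v=\pi\cdot P_v\vdash\varphi$.

Suppose $P_v\tr{\alpha}P'$ with $\bn(\alpha)\fr\bar r$. Then $v$ has a child in $t$ lying over $(P',(\bar r,\alpha))$. Following $U$ and then $W$ from that child, we reach a vertex $w$ with $v\to w$, $P_w=P'$ and $((\bar r,\alpha),\bar r_w)\in O_w$. So $(v,\bar r)\tr{\alpha}(w,\bar r_w)$, and this state is related to $P'$.

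Conversely, suppose $(v,\bar r)\tr{\alpha}(w,\bar r')$. The vertex $w$ arises from a transition $P_v\tr{\beta}P_w$, and $O_w$ is the orbit of $((\bar r,\beta),\bar r_w)$. So some $\pi$ fixes $\bar r$ and maps $\beta$ to $\alpha$ and $\bar r_w$ to $\bar r'$. Then $P_v=\pi\cdot P_v\tr{\alpha}\pi\cdot P_w$, and $(\pi\cdot P_w,\bar r')\in\lambda(w)$.
\end{proof}

\subsection{The main theorem}

The graph $G(U,W)$ may be infinite and irregular even when $\T$ is orbit-finite. The second half of the following proof deals with this.

\begin{lem}\label{lem:referee}
Let $\Pi$ be invariant over $\C_{2k}$ and $2k$-regular over $\C$. There is an ordinary mu-formula $\theta$ such that for all $\T\in\C_k$, all $P$ and $s$, and all allocations $U,W$ of which at least one is honest,
\[\theta\text{ holds at the root of }G(U,W)\quad\text{iff}\quad(P,s)\in\Pi_\T.\]
If regularity is witnessed by a first-order formula, then $\theta$ can be taken modal.
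\end{lem}
\begin{proof}
Let $\theta_0$ witness regularity. If $v$ and $v'$ are bisimilar vertices of register graphs, then $O_v=O_{v'}$ and $(v,\bar r)\sim(v',\bar r)$ for all $\bar r$. So $\theta_0$ is bisimulation invariant, over all graphs or over finite graphs according to $\C$. Let $\theta$ be the equivalent formula given by Theorem~\ref{thm:classical}(2). Write $G=G(U,W)$ and $\bar r=\bar r_{v_0}$.

Suppose that $\C$ is the class of all systems. By Lemma~\ref{lem:honest}, $(v_0,\bar r)\sim P$. Both $\den G$ and $\T$ are in $\C_{2k}$, so $v_0$ has $\Pi$ iff $(P,s)\in\Pi_\T$, as required.

Suppose that $\C$ is the class of orbit-finite systems. Then $\lambda$ takes finitely many values, and we add it to the labels of $G$. Let the \emph{neighbourhood} of a vertex be its label together with the set of labels of its successors. Whether the pairs of $Z_\lambda$ at a vertex satisfy the bisimulation clauses depends only on the neighbourhood of that vertex. Consider the statement
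\begin{quote}
the current vertex has the label of $v_0$, the truth value of $\theta$ is the same as at $v_0$, and every reachable vertex has a neighbourhood that occurs in $G$.
\end{quote}
It is expressed by an ordinary mu-formula and is true at $v_0$. By Theorem~\ref{thm:classical}(3) it holds at a vertex $v'$ of a finite graph $G'$, and we may assume that all of $G'$ is reachable from $v'$.

Now $Z_\lambda$ is also a bisimulation between $\den{G'}$ and $\T$. Since $v'$ has the label of $v_0$, we get $(v',\bar r)\sim P$ and $(s,\bar r)\in O_{v'}$. By invariance, $v'$ has $\Pi$ iff $(P,s)\in\Pi_\T$. As $G'$ is finite, $v'$ has $\Pi$ iff $\theta$ holds at $v'$, that is, iff $\theta$ holds at $v_0$.
\end{proof}

\begin{thm}[Expressive completeness]\label{thm:main}
Let $\C$ be the class of all systems or the class of orbit-finite systems, and let $\Pi$ be invariant over $\C_{2k}$.
\begin{enumerate}
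\item If $\Pi$ is definable in nominal MSO over $\C_{2k}$, or merely $2k$-regular over $\C$, then it is definable in the nominal mu-calculus over $\C_k$.
\item If $\Pi$ is first-order definable over $\C_{2k}$, then it is definable over $\C_k$ without fixpoints.
\end{enumerate}
\end{thm}
\begin{proof}
By Lemma~\ref{lem:forward} we can take $\theta$ as in Lemma~\ref{lem:referee}. The graph $G(U,W)$ is MSO-definable in the tree $t$ from $U$ and $W$. So there is an ordinary MSO formula $\psi$, independent of $\T$, that says at the root of $t$:
\begin{quote}
there is a first allocation $U$ such that for every second allocation $W$, the formula $\theta$ holds at the root of $G(U,W)$.
\end{quote}
Let $\T\in\C_k$. If $(P,s)\in\Pi_\T$, choose $U$ honest. By Lemma~\ref{lem:referee}, $\theta$ then holds for every $W$, so $\psi$ is true. If $(P,s)\notin\Pi_\T$, let $U$ be arbitrary and choose $W$ honest. By the same lemma $\theta$ fails, so $\psi$ is false. Using Theorem~\ref{thm:classical}(1) and Lemma~\ref{lem:backward} we conclude
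\[(P,s)\in\Pi_\T\quad\text{iff}\quad\psi^*\text{ holds at }(P,s)\text{ in }\D(\T)\quad\text{iff}\quad P\models(\psi^*)_s.\]
This proves (1).

For (2), $\theta$ is modal, of depth $d$ say. It inspects only the nodes of $t$ of depth at most $D=3d+2$, and we relativise $\psi$ to these nodes. Then the truth of $\psi^*$ at a vertex is unchanged if the graph is unravelled from that vertex and cut off at depth $D$. Over a finite alphabet there are finitely many bisimilarity classes of trees of depth at most $D$, each described by a modal formula of depth $D$. So $\psi^*$ is equivalent to a modal formula, and Lemma~\ref{lem:backward} introduces no fixpoints.
\end{proof}

When $\C$ is the class of all systems we may take $\theta=\theta_0^*$ in part (1). Every step is then effective, and the formula can be computed from $k$ and the MSO definition.

\begin{cor}\label{cor:char}
The following are equivalent for a property $\Pi$.
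\begin{enumerate}
\item For every $k$, it is invariant and definable in nominal MSO over $\C_k$.
\item For every $k$, it is invariant over $\C_k$ and $k$-regular over $\C$.
\item For every $k$, it is definable in the nominal mu-calculus over $\C_k$.
\end{enumerate}
The equivalence of (1) and (3) also holds between first-order logic and formulas without fixpoints.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:forward}, Theorem~\ref{thm:main} and Proposition~\ref{prop:easy}.
\end{proof}

\section{Limits of completeness}\label{sec:limits}

\subsection{The factor two}

One would expect invariance over $\C_k$ to suffice in Theorem~\ref{thm:main}. We show that nothing less than $\C_{2k}$ does. In this subsection there are no state predicates, the actions are $\tau$ and the names, and no action binds a name.

We need a way to show that two states agree on a closed formula $A$. Put $A$ in positive normal form, and rename variables so that each has a single defining family. Let $\mathcal F$ be the orbit-finite set of all permuted copies of subformulas of $A$. The usual evaluation game is a parity game with positions $(P,B)$, where $B\in\mathcal F$ and a variable $X(s)$ unfolds to the $s$-th member of its defining family. Verifier wins from $(P,A)$ iff $P\models A$; see~\cite{KL} for this standard fact in the presence of names.

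The \emph{type} of $P$ is the set of $B\in\mathcal F$ such that Verifier wins from $(P,B)$. It is an equivariant function of $P$. Write $P\equiv Q$ if $P$ and $Q$ have the same type.

\begin{lem}\label{lem:upto}
Let $Z$ be a symmetric relation. Suppose that whenever $Z(P,Q)$ and $P\tr{\alpha}P'$, there is $Q\tr{\alpha}Q'$ with $Z(P',Q')$ or $P'\equiv Q'$. Then $Z(P,Q)$ implies $P\equiv Q$.
\end{lem}
\begin{proof}
Suppose that $Z(P,Q)$ and Verifier wins from $(P,B)$. From $(Q,B)$ she maintains a shadow play from $(P,B)$ that follows her winning strategy, with the same formulas and $Z$-related states. Moves at connectives are copied, and moves along transitions are matched using the hypothesis. If a match gives $P'\equiv Q'$, the real position is winning because the shadow position is, and she switches to a winning strategy from there. Otherwise the two plays visit the same formulas, so she wins both.
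\end{proof}

\begin{thm}\label{thm:sharp}
For every $k\geq1$ there is a property that is definable in nominal MSO and invariant over all $(2k-1)$-bounded systems, but not definable in the nominal mu-calculus over the orbit-finite $k$-bounded systems.
\end{thm}
\begin{proof}
Call a set $N$ of names \emph{large} if $k\leq|N|\leq2k-1$ or $|\N\setminus N|\leq k-1$. For an equivariant set $X$ of states let
\begin{align*}
N(P,X)&=\{a\in\N\mid\text{every $a$-successor of $P$ is in $X$}\},\\
F(X)&=\{P\mid\text{every $\tau$-successor of $P$ is in $X$, and $N(P,X)$ is large}\}.
\end{align*}
Let $\Pi$ be the intersection of all equivariant $X$ with $F(X)\subseteq X$. Largeness is first-order expressible, so $\Pi$ is definable in nominal MSO.

\emph{Invariance.} We claim that $F$ is monotone in a $(2k-1)$-bounded system. Let $X\subseteq X'$, put $N=N(P,X)$ and $N'=N(P,X')$, and suppose that $N$ is large. We have $N\subseteq N'$. Both sets are supported by $\supp(P)$, so each is either contained in $\supp(P)$ or has its complement contained in $\supp(P)$.
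\begin{itemize}
\item If $|\N\setminus N|\leq k-1$, the same holds for $N'$.
\item If $N$ and $N'$ are finite, then $k\leq|N|\leq|N'|\leq2k-1$.
\item If $N$ is finite and $N'$ is cofinite, then $\N\setminus N'\subseteq\supp(P)\setminus N$, which has at most $(2k-1)-k$ elements.
\end{itemize}
So $N'$ is large, which proves the claim. Hence $\Pi$ is the least fixpoint of $F$ and the union of its transfinite approximants. The operator $F$ maps $\sim$-closed sets to $\sim$-closed sets. Computing the approximants in the disjoint union of two $(2k-1)$-bounded systems shows that $\Pi$ is invariant.

\emph{A system.} Let $K$ range over the $k$-element sets of names and $i,n$ over the natural numbers. Take states $\ell_n$ and $y_n$ with empty support, and states $g_{n,K}$ and $h_{n,K}$ with support $K$. The transitions are
\begin{align*}
\ell_n&\tr{\tau}g_{i,K}\quad(i<n), &
g_{n,K}&\tr{a}\begin{cases}\ell_n&\text{if }a\in K\\ \ell_{n+1}&\text{if }a\notin K,\end{cases}\\
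y_n&\tr{\tau}g_{i,K}\quad(i<n),\qquad y_n\tr{\tau}h_{n,K}, &
h_{n,K}&\tr{a}\begin{cases}y_n&\text{if }a\in K\\ \ell_n&\text{if }a\notin K.\end{cases}
\end{align*}
Every $\ell_n$ is in $\Pi$, by induction on $n$. The state $\ell_0$ has no transitions, so it is in $F(\Pi)=\Pi$. If $\ell_i\in\Pi$ for all $i\leq n$, then for these $i$ the set $N(g_{i,K},\Pi)$ is $K$ or $\N$. Both are large, so $g_{i,K}\in\Pi$, and therefore $\ell_{n+1}\in\Pi$.

No $y_n$ is in $\Pi$. To see this, let $X$ consist of all states $\ell_n$ and $g_{n,K}$. Then $N(h_{n,K},X)=\N\setminus K$ is not large, and $y_n$ has a $\tau$-successor outside $X$. So $F(X)\subseteq X$.

\emph{Undefinability.} Suppose that $A$ defines $\Pi$ over the orbit-finite $k$-bounded systems. Each state above belongs to an orbit-finite subsystem closed under transitions. So by invariance $A$ holds at every $\ell_n$ and at no $y_n$.

For a fixed $K$, the types of the states $g_{n,K}$ are subsets of $\mathcal F$ supported by $K$, and there are finitely many such subsets. So there are $j<n$ with $g_{j,K}\equiv g_{n,K}$. By equivariance this holds for all $K$. The only successors of $\ell_{n+1}$ that $\ell_n$ lacks are the $g_{n,K}$, so Lemma~\ref{lem:upto} gives
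\[\ell_n\equiv\ell_{n+1}.\]
Now let $Z$ be the symmetric closure of
\[\{(\ell_{n+1},y_n)\}\ \cup\ \{(g_{n,K},h_{n,K'})\mid K\cap K'=\emptyset\}.\]
The states $\ell_{n+1}$ and $y_n$ share the successors $g_{i,K}$ with $i<n$, and their remaining successors match through $Z$. For disjoint $K$ and $K'$, the $a$-successors of $g_{n,K}$ and $h_{n,K'}$ form the pair
\[(\ell_n,\ell_n)\ \text{ if }a\in K,\qquad(\ell_{n+1},y_n)\ \text{ if }a\in K',\qquad(\ell_{n+1},\ell_n)\ \text{ otherwise}.\]
Each of these is in $Z$ or in $\equiv$. By Lemma~\ref{lem:upto}, $\ell_{n+1}\equiv y_n$. But $A$ distinguishes these states, a contradiction.
\end{proof}

The two disjoint sets $K$ and $K'$ in this proof play the parts of the two competing allocations. Since $k\leq2k-1$, the theorem also shows that for no $k\geq1$ is the nominal mu-calculus the invariant fragment of nominal MSO over $\C_k$ alone.

\subsection{Unbounded supports}

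The formula in Corollary~\ref{cor:char}(3) depends on $k$, and this cannot be avoided. Take the single action $\tau$, and predicates $p(a)$ and $q(a)$ for $a\in\N$.

\begin{thm}\label{thm:unbounded}
The first-order formula
\[\exists y\,\exists z\,\big(x\tr{\tau}y\ \wedge\ x\tr{\tau}z\ \wedge\ \exists a\,(y\vdash p(a))\ \wedge\ \forall a\,(y\vdash p(a)\leftrightarrow z\vdash q(a))\big)\]
is invariant over all systems. No formula of the nominal mu-calculus is equivalent to it over all orbit-finite systems.
\end{thm}
\begin{proof}
Invariance is clear. Given a closed formula $A$, let $n\geq1$ bound the size of the supports of its subformulas and of the indices of its variables.

For $|K|=2n$, let $u_K$ be a state whose predicates are the $p(a)$ with $a\in K$. For $|K|\in\{2n,2n+1\}$, let $w_K$ be a state whose predicates are the $q(a)$ with $a\in K$. These states have no transitions. For $j\in\{0,1\}$, let $R_j$ have no predicates, and $\tau$-transitions to all $u_K$ and to the $w_K$ with $|K|=2n+j$. This system is orbit-finite, and the property holds at $R_0$ but not at $R_1$.

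We show by induction that for every permuted subformula $B$ of $A$:
\begin{itemize}
\item $R_0$ and $R_1$ agree on $B$;
\item $w_K$ and $w_{K'}$ agree on $B$ if $K\cap\supp(B)=K'\cap\supp(B)$.
\end{itemize}
Here we assume that the valuation gives the formulas $X(s)$ the same two properties. Predicates and negation are immediate, and fixpoints follow by induction over approximants. For $\may{\tau}B$, each successor $w_K$ of one $R_j$ is matched by a successor $w_{K'}$ of the other with $K\cap\supp(B)=K'\cap\supp(B)$.

For a conjunction $B$ the first claim is immediate. For the second, suppose that $w_{K'}\models B$ and let $B'$ be a conjunct. At least $n$ names of $K'$ lie outside $\supp(B)$. So there is a permutation $\pi$ fixing $\supp(B)$ such that $a\in K$ iff $\pi(a)\in K'$, for all $a\in\supp(B')$. Then $\pi\cdot B'$ is also a conjunct, so it holds at $w_{K'}$. By induction it holds at $w_{\pi\cdot K}$, and thus $w_K\models B'$.

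In particular $R_0$ and $R_1$ agree on $A$.
\end{proof}

\section{Unobservable actions}\label{sec:weak}

Assume now an action $\tau$ with empty support. Write $\Rightarrow$ for a possibly empty sequence of $\tau$-transitions. Let $P\wtr{\alpha}P'$ mean $P\Rightarrow P'$ if $\alpha=\tau$, and otherwise $P\Rightarrow\,\tr{\alpha}\,\Rightarrow P'$ with $\bn(\alpha)\fr P$. The following two notions are from~\cite{PBEGW}.

A \emph{weak bisimulation} is a symmetric relation $Z$ such that whenever $Z(P,Q)$:
\begin{enumerate}
\item if $P\vdash\varphi$, then $Q\Rightarrow Q'$ for some $Q'$ with $Q'\vdash\varphi$ and $Z(P,Q')$;
\item if $P\tr{\alpha}P'$ and $\bn(\alpha)\fr Q$, then $Q\wtr{\alpha}Q'$ for some $Q'$ with $Z(P',Q')$.
\end{enumerate}
The \emph{weak modality} $\wmay{\alpha}A$ holds at $P$, for a representative with $\bn(\alpha)\fr P$, if $P\wtr{\alpha}P'$ for some $P'\models A$. It is definable by least fixpoints.

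The \emph{weak mu-calculus} is obtained from Definition~\ref{def:formulas} by replacing the clauses $\varphi$ and $\may{\alpha}A$ with $\wmay{\tau}(A\wedge\varphi)$ and $\wmay{\alpha}A$. Its formulas are invariant under weak bisimilarity. This is proved in~\cite{PBEGW} for the clauses without fixpoints, and extends by induction over approximants. The restricted use of state predicates turns out to lose nothing.

\begin{thm}\label{thm:weak}
Let $h$ bound the size of the supports of the state predicates. If a property is definable in nominal MSO and invariant under weak bisimilarity over $\C_{2(k+h)}$, then it is definable in the weak mu-calculus over $\C_k$.
\end{thm}
\begin{proof}
For $\T\in\C_k$ we define $\T^\circ\in\C_{k+h}$. Its states are the pairs $(P,\xi)$ with $\xi\in\{*\}\uplus\Pred$. Call such a pair \emph{proper} if $\xi=*$ or $P\vdash\xi$. Let $(P,\xi)\vdash\varphi$ iff $\xi=\varphi$. Let $(P,\xi)\tr{\alpha}(P',\xi')$ iff $\bn(\alpha)\fr(P,\xi)$, $P\wtr{\alpha}P'$ and $(P',\xi')$ is proper.

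Relating each proper pair $(P,\xi)$ to $P$ gives a weak bisimulation. A transition $P\tr{\alpha}P'$ is matched by one to $(P',*)$, and a transition of $(P,\xi)$ is matched by the weak transition that defines it. If $P\vdash\varphi$ then $(P,\xi)\tr{\tau}(P,\varphi)$, which satisfies $\varphi$ and is related to $P$. If a proper pair $(P,\xi)$ satisfies $\varphi$, then so does $P$.

Bisimilar states are weakly bisimilar, so Theorem~\ref{thm:main} gives a family $(A_s)$ defining the property over $\C_{k+h}$. By weak invariance, $(P,s)$ has the property in $\T$ iff $(P,*)\models A_s$ in $\T^\circ$.

It remains to translate each formula $B$ into weak formulas $B^\xi$ such that $(P,\xi)\models B$ iff $P\models B^\xi$. The translation commutes with conjunction and negation. Let $\varphi^\xi$ be $\top$ if $\xi=\varphi$ and $\bot$ otherwise, and let
\[(\may{\alpha}B)^\xi=\wmay{\alpha}\Big(B^*\vee\bigvee_{\varphi\in\Pred}\wmay{\tau}(B^\varphi\wedge\varphi)\Big).\]
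Variables get the index set $S_X\times(\{*\}\uplus\Pred)$, with $X(s)^\xi=X(s,\xi)$. Fixpoints are translated by
\[(\mu X.(B_t)_t)(s)^\xi=(\mu X.(B_t^\zeta)_{(t,\zeta)})(s,\xi).\]
Correctness follows by induction, identifying $((P,\xi),t)$ with $(P,(t,\xi))$ in valuations. In the modal case we choose the binding names fresh for $(P,\xi)$, and use that $\wtr{\alpha}$ absorbs a following $\Rightarrow$. The family $(A_s^*)$ is the required definition.
\end{proof}

\section{Applications}\label{sec:applications}

\topic{Pi-calculus}
The actions of the monadic pi-calculus form an orbit-finite set. The support of a process consists of its free names, so boundedness puts no limit on the number of restricted names or parallel components. Consider any set of processes with at most $k$ free names that is closed under early transitions and permutations. On all such sets, each invariant property in nominal MSO is expressed by one formula of the nominal mu-calculus. This covers, in particular, the systems generated by finite-control processes up to structural congruence.

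\topic{Model checking through registers}
A standard way to verify a name-passing process is to compile it to a finite graph with registers and run a conventional model checker~\cite{FGMP,MP}. Corollary~\ref{cor:char} identifies the reach of this method. Suppose that a property respects bisimilarity and that, for each number of registers, it can be tested by an ordinary mu-formula or MSO formula on finite register graphs. Then for each $k$ it can already be stated in the nominal mu-calculus, with no mention of registers.

\topic{Global freshness}
Suppose that no action binds names, and consider the invariant property that there is an infinite path on which no name occurs in two different actions. It refers to an unbounded history. Klin and {\L}e{\l}yk~\cite{KL} showed that its analogue for state predicates is not definable by a single formula.

The property is nevertheless $m$-regular for every $m$. Along a path of a register graph, a finite automaton can check that consecutive labels agree on the orbit of the register contents. It can also mark the registers whose names have occurred in an action and have been kept ever since, and reject when a marked name is used again. A path without repetitions is clearly accepted. Conversely, an accepted path can be instantiated so that every name not taken from the current registers is globally new, and then no name is repeated. The existence of an accepted infinite path is MSO-definable. So the nominal mu-calculus defines the property on $k$-bounded systems, for each $k$.

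\section{Related work}\label{sec:related}

\topic{Modal logics with names}
Modal logics for the pi-calculus begin with Milner, Parrow and Walker~\cite{MPW}, and fixpoints with name parameters with Dam~\cite{Dam}. We take the systems, the binding modality and the weak logic from~\cite{PBEGW}. Orbit-finite conjunctions and indexed fixpoints come from the vectorial calculus of Klin and {\L}e{\l}yk~\cite{KL}, who prove decidability of model checking and several inexpressibility results. Theorem~\ref{thm:unbounded} is a pebble argument in the same spirit as theirs. Eberhart and Klin~\cite{EK} and Bandukara and Tzevelekos~\cite{BT} add forms of history dependence. Our results show that, for regular and invariant properties, such additions can remove the dependence on $k$ but cannot add expressive power for a fixed $k$.

\topic{Characterisation theorems}
For $k=0$ and no names in actions or predicates, Theorem~\ref{thm:main} reduces to the theorems of van Benthem~\cite{vB}, Rosen~\cite{Rosen}, Janin and Walukiewicz~\cite{JW}, and Colcombet, Doumane and Kuperberg~\cite{CDK}. We use these theorems and do not reprove them. Otto~\cite{Otto} surveys the area.

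The method of translating to graphs over a finite alphabet and back is that of Gr\"adel, Hirsch and Otto~\cite{GHO} for guarded fixpoint logic. In their setting the tuples in the encoding are guarded, so the logic can recognise them. Supports cannot be recognised, which is why we need two allocations. Enqvist, Seifan and Venema~\cite{ESV} prove coalgebraic versions of the Janin--Walukiewicz theorem, in which the supply of monotone modalities is a central issue. Theorem~\ref{thm:sharp} also turns on monotonicity, since its operator is monotone only when supports are small.

\topic{Encodings and competing provers}
Register graphs are a variant of the history-dependent automata of Montanari and Pistore~\cite{MP}. The implication from regularity to definability resembles the theorem of Boja\'nczyk and Pilipczuk~\cite{BP} on graphs of bounded treewidth. They define the missing decomposition inside the logic, whereas we avoid defining it. The general idea of a referee who hears two opposed provers, one of them honest, is familiar from complexity theory~\cite{RS}. We do not know of an earlier use of it in an expressive completeness proof for a modal logic.

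\section{Conclusion}\label{sec:conclusion}

On systems with bounded supports, the nominal mu-calculus expresses exactly the bisimulation-invariant properties of nominal MSO, with one formula for each bound. Its fixpoint-free part and its weak part are complete in the corresponding senses. Definability at bound $k$ follows from invariance at bound $2k$, and in general from nothing less.

Several questions remain. Theorem~\ref{thm:sharp} leaves open which modal language captures the properties that are invariant over $\C_k$ alone. Our translation passes through MSO on trees, and we have not studied how large the resulting formulas must be. It would also be interesting to treat late and open bisimilarity, where the effects of~\cite{PBEGW} impose structure that the systems $\den{G(U,W)}$ would have to inherit.

\end{document}
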